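# A fourth derivative test for exponential sums of any length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a real function whose fourth derivative has size $\lambda$. We prove that $\sum_{m=1}^M e^{2i\pi f(m)}\ll M\lambda^{\theta}+\lambda^{-1/4}$ for every $M$, with an absolute constant $\theta>1/14$. The second term is best possible. Thus van der Corput's exponent $1/14$ can be improved throughout the range $M\ge\lambda^{-9/28-\varepsilon}$, and $9/28$ cannot be lowered. In particular, this solves the problem of Robert and Sargos on very short exponential sums. The proof rests on a third derivative test with almost square-root cancellation over prime multipliers.

## 1. Introduction and statement of the result

Write $e(x)=e^{2i\pi x}$ and consider the sum
$$S_M=\sum_{m=1}^M e(f(m)),$$
where $f:[1,M]\to\mathbb R$ is of class $C^4$ and satisfies, for some $0<\lambda<1$,
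$$\lambda\le f^{(4)}(x)\ll\lambda\qquad(1\le x\le M).\tag{1.1}$$
Nothing is assumed about the other derivatives. Van der Corput's fourth derivative test gives
$$S_M\ll M\lambda^{1/14}\tag{1.2}$$
for $M\gg\lambda^{-4/7}$ ([3], Theorem 2.8).

This has been improved in two separate directions. For longer sums, the exponent has been increased. Up to a factor $M^\varepsilon$, Sargos [11] reached $3/40$ for $M\gg\lambda^{-3/5}$, Robert and Sargos [9] reached $1/13$ for $M\gg\lambda^{-8/13}$, and Robert [8] reached $1/12$ for $M\gg\lambda^{-1}$. Further bounds are due to Heath-Brown ([4] and the appendix of [2]). None of these improves (1.2) when $M\le\lambda^{-1/2}$.

For shorter sums, Sargos [11] showed that (1.2) itself holds for $M\gg\lambda^{-3/7}$. Robert and Sargos [9] asked for the infimum $\beta_0$ of the numbers $\beta$ such that (1.2) holds for $M\gg\lambda^{-\beta}$. They observed that $9/28\le\beta_0\le3/7$.

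We increase the exponent and remove the condition on the length at the same time.

**Theorem 1.** *Let $\theta=\frac1{14}+10^{-7}$. Under the condition (1.1), we have, for every $M\ge1$,*
$$S_M\ll M\lambda^{\theta}+\lambda^{-1/4}.\tag{1.3}$$

Since $\lambda^{-1/4}\le M\lambda^{1/14}$ for $M\ge\lambda^{-9/28}$, we obtain the following.

**Corollary.** *We have $\beta_0=9/28$, and the infimum is attained. For each $\beta>9/28$, the bound (1.2) can be improved by a positive power of $\lambda$, uniformly for $M\ge\lambda^{-\beta}$.*

**The second term.** Take $f(x)=\lambda x^4/24$ and $\lambda^{-1/4}\le M\le\lambda^{-1/3}$, with $\lambda$ small. Then $S_M=\int_0^Me(f(x))\,dx+O(1)$ has modulus $\asymp\lambda^{-1/4}$. So the second term in (1.3) cannot be reduced. For $\lambda^{-1/4}\le M\le\lambda^{-1/4-\theta}$, Theorem 1 gives the exact order of the largest possible sum.

**The exponent.** The gain $10^{-7}$ is very small and has not been optimized. For long sums, the bounds quoted above remain stronger. We do not determine the best exponent in (1.3), but it is at most $1/10$. Indeed, for $f(x)=2((x+M)/3)^{3/2}$ we have $\lambda\asymp M^{-5/2}$, and the terms produced by the $B$-process ([3], Lemma 3.6) all have the same argument. Hence $|S_M|\asymp M^{3/4}\asymp M\lambda^{1/10}$.

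**Outline of proof.** If $f'''$ is very close to a rational number, classical tools suffice. Otherwise we apply the $A$-process with step $2p$ and average over the primes $p$ of size $P$, a small power of $1/\lambda$. This leads to the sums
$$\sum_p\Big|\sum_m e(pF(m))\Big|,\qquad F=2hf'.$$
The factor $p$ worsens the third derivative test by $P^{1/6}$. Theorem 2 below shows that the average over $p$ gains almost $P^{1/2}$.

To prove Theorem 2, we cut the sum over $m$ into short pieces. On each piece we approximate $F''/2$ by a fraction $a/r$ and apply Poisson summation, as Bombieri and Iwaniec do in [1]. Apart from three real parameters, the term attached to $p$ then depends only on $r$ and on an inverse of $a$ modulo $r$, both reduced modulo $p$. As $a/r$ varies, these terms behave like independent random variables, and a high moment allows us to take the supremum over the real parameters.

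A third derivative test for mean values over all integer multipliers was given by Robert and Sargos [10]. Our argument is an arithmetic form of the equidistribution of pieces of horocycles (cf. [12]) on congruence covers. Hecke averages on such covers have also been used by Hille [5] for the pair correlation of $\alpha n^2$.

## 2. Preliminary lemmas

We write $\|x\|$ for the distance from $x$ to $\mathbb Z$ and $\tau$ for the divisor function. A bar denotes an inverse modulo the relevant denominator.

### 2.1. Plane lattices

The following standard facts come from Minkowski's theorem on successive minima.

**Lemma 1.** *Let $|\cdot|$ be a norm on $\mathbb R^2$ whose unit ball has area $A$. Then $\mathbb Z^2$ has a basis $\mathbf v_1,\mathbf v_2$ of determinant $1$ such that $\mathbf v_1$ is a shortest non-zero vector,*
$$|\mathbf v_1|\,|\mathbf v_2|\asymp 1/A\qquad\text{and}\qquad|u\mathbf v_1+c\mathbf v_2|\asymp|u|\,|\mathbf v_1|+|c|\,|\mathbf v_2|.$$
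*The number of non-zero integer vectors of norm at most $\varrho$ is $O(A\varrho^2+\varrho/|\mathbf v_1|)$.*

### 2.2. Two derivative tests

In the next two lemmas, $m$ runs over an interval of length at most $L$, where $L\ge1$.

**Lemma 2** ([11], Corollary 4.2; see also [9], Lemma 3). *If $\phi$ is of class $C^3$ and $|\phi'''|\asymp\mu\le1$, then $\sum_me(\phi(m))\ll L\mu^{1/6}+\mu^{-1/3}$.*

**Lemma 3.** *If $(b,s)=1$, $s\ge1$, $\phi$ is of class $C^2$ and $|\phi''|\asymp\kappa$, then*
$$\sum_me\Big(\frac{bm^2}s+\phi(m)\Big)\ll L(s\kappa)^{1/2}+(s\kappa)^{-1/2}+s^{1/2}\log2s.$$

*Proof.* By the bound for Gauss sums, the sum is
$$\ll s^{-1/2}\sum_{\nu\bmod s}\Big|\sum_me(\phi(m)-\nu m/s)\Big|.$$
The range of $\phi'$ is an interval of length $O(L\kappa)$. There are $O(\min(s,1+sL\kappa))$ classes $\nu$ for which $\nu/s$ lies within $1/s$ of this interval modulo $1$. For these, the second derivative test bounds the inner sum by $O(L\kappa^{1/2}+\kappa^{-1/2})$. By the Kusmin–Landau inequality, the other inner sums add up to $O(s\log2s)$. ∎

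### 2.3. Integer matrices in residue classes

For $c\ge1$, let $\Gamma_c$ be the set of matrices in $SL_2(\mathbb Z)$ with lower left entry $c$ and with both diagonal entries in $[0,c)$. It has at most $c$ elements.

**Lemma 4.** *Let $\Phi$ be a function on $SL_2(\mathbb Z/Q\mathbb Z)$ with mean zero and $|\Phi|\le1$. For $X\ge1$, we have*
$$\sum_{c\le X}\sum_{\gamma\in\Gamma_c}\Phi(\gamma)\ll Q^3X^{7/4}.$$

*Proof.* For $uv\equiv1\pmod c$, let $\gamma(u,v)$ be the matrix of $SL_2(\mathbb Z)$ with diagonal $(u,v)$ and lower left entry $c$. Completing the sum modulo $cQ$, we get
$$\sum_{\gamma\in\Gamma_c}\Phi(\gamma)=\sum_{-cQ/2<m,n\le cQ/2}\kappa_m\kappa_n\,\mathcal K(m,n;c),$$
where $\kappa_0=1/Q$, $\kappa_m\ll(1+|m|)^{-1}$ and
$$\mathcal K(m,n;c)=\sum_{\substack{u,v\bmod cQ\\ uv\equiv1\ (c)}}\Phi(\gamma(u,v))\,e\Big(\frac{mu+nv}{cQ}\Big).$$

Write $c=c_1c_2$, where $c_2$ is the largest divisor of $c$ prime to $Q$. For fixed $c$, the class of $\gamma(u,v)$ modulo $Q$ depends only on $u,v$ modulo $c_1Q$. So $\mathcal K(m,n;c)$ is the product of a sum of at most $c_1Q^2$ bounded terms and a Kloosterman sum modulo $c_2$. Weil's bound ([6], Corollary 11.12) gives
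$$|\mathcal K(m,n;c)|\le Q^2c_1\,\tau(c_2)\,(m,n,c_2)^{1/2}c_2^{1/2}.$$
Hence the pairs $(m,n)\ne(0,0)$ contribute
$$\ll Q^2(QX)^\varepsilon\sum_{c\le X}c_1c_2^{1/2}\ll Q^2(QX)^\varepsilon X^{3/2}\prod_{p\mid Q}(1-p^{-1/2})^{-1}\ll Q^3X^{7/4}.$$

Let $\Phi_0(c,v)$ be the mean of $\Phi$ over the $Q$ matrices with bottom row $(c,v)$ modulo $Q$, and put $\Phi_0(c,v)=0$ if $(c,v,Q)>1$. Let $\Phi_1(c)$ be the mean of $\Phi_0(c,v)$ over $v$ modulo $Q$. Then $\Phi_1$ is bounded by $1$, has period $Q$ and has mean zero. Summing first over $u$, we find
$$Q^{-2}\mathcal K(0,0;c)=Q^{-1}\sum_{\substack{v\bmod cQ\\(v,c_2)=1}}\Phi_0(c,v)=c\,\Phi_1(c)\sum_{\substack{l\mid c\\(l,Q)=1}}\frac{\mu(l)}l,$$
where $\mu(\cdot)$ is the Möbius function. By periodicity, $\sum_{n\le X/l}n\Phi_1(ln)\ll QX/l$ for $(l,Q)=1$. So the pair $(0,0)$ contributes $O(QX\log2X)$. ∎

### 2.4. Moments of independent variables

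We need a special case of Rosenthal's inequality.

**Lemma 5.** *Let $(Y_p)$ be a finite family of independent complex random variables with mean zero. Suppose that $Y_p\ll P$ and $\sum_p\mathbb E|Y_p|^2\ll P^2$. Then $\mathbb E|\sum_pY_p|^{2k}\ll_kP^{2k}$ for every integer $k\ge1$.*

*Proof.* Expand the power. The terms in which some index occurs only once vanish. For the others, use $\sum_p\mathbb E|Y_p|^s\ll_sP^s$, valid for $s\ge2$. ∎

## 3. The mean value problem

### 3.1. Statement of the result

From now on, $p$ runs over the primes of $(P,2P]$. Let $P\ge2$ and $0<\mu\le1/P$. Let $J$ be a compact interval of length $M$, with $1\le M\le1/\mu$, and let $F\in C^3(J)$ satisfy $\mu\le F'''\ll\mu$. We set
$$\mathcal L=\log(1/\mu),\qquad\Delta=\min_{a\in\mathbb Z,\ r\ge1}\ \max_{x\in J}\big|\tfrac12rF''(x)-a\big|.$$

**Theorem 2.** *For every integer $k\ge1$ and every interval $J'\subset J$, we have*
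$$\sum_p\Big|\sum_{m\in J'}e(pF(m))\Big|\ll_k\mathcal L\Big\{P^{\frac12+\frac4k}M(P\mu)^{1/6}+\big(1+M(P\mu)^{1/3}\big)\Big(\frac P\Delta\Big)^{1/2}+P^{73k}\mu^{-1/6}\Big\}.$$

In this section the implied constants may depend on $k$.

### 3.2. Reduction of the problem

We extend $F$ to $\mathbb R$ by its cubic Taylor polynomials at the ends of $J$, and set
$$N=[(P\mu)^{-1/3}],\qquad W=1+\frac MN,\qquad y=\frac1{PN^2}\asymp\mu N.$$
Fix a smooth function $w$, supported in $(-1,1)$, with $\sum_{i\in\mathbb Z}w(x-i)=1$. For suitable numbers $\xi_p$ of modulus $1$, the sum in Theorem 2 equals
$$\Sigma=\sum_i\sum_p\xi_pT_i(p),\qquad T_i(p)=\sum_{m\in J'}w\Big(\frac mN-i\Big)e(pF(m)).$$
Here $i$ runs over the $O(W)$ integers for which $[iN-N,iN+N]$ meets $J$.

Put $x_i=F''(iN)/2$, so that $x_{i+1}-x_i\asymp y$. Let $I$ be the smallest interval containing $F''(J)/2$ and all the intervals $[x_i-y,x_i+y]$. Its length satisfies $|I|\asymp Wy$.

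For $\mathbf v=(a,r)$ and $x\in I$, define
$$z_x(\mathbf v)=\big(PN(rx-a),\ r/N\big)\in\mathbb R^2.$$
The lattice $z_x(\mathbb Z^2)$ has covolume $P$. We denote by $V(x)$ the Euclidean length of its shortest non-zero vector.

The unit ball of the norm $|\mathbf v|_I=\max_{x\in I}|z_x(\mathbf v)|$ has area $\asymp1/(PW)$. Let $\mathbf v_1=(a_1,r_1)$ and $\mathbf v_2$ be the basis given by Lemma 1 for this norm, and put $V=|\mathbf v_1|_I$. Since $M\mu\le1$, we have $\Delta\ll1$, and hence
$$PN\Delta\ll V\ll(PW)^{1/2}.$$
It is therefore enough to prove
$$\Sigma\ll\mathcal LN^{1/2}\big(WP^{\frac12+\frac4k}+WPV^{-1/2}+P^{73k}\big).\tag{3.1}$$

We begin with estimates that use no cancellation between different primes.

**Lemma 6.** *For every $i$,*
$$\sum_p|T_i(p)|\ll\mathcal LPN^{1/2}\big(1+V(x_i)^{-1/2}\big).\tag{3.2}$$
*Moreover,*
$$\sum_{i:\,V(x_i)<1}V(x_i)^{-1/2}\ll W(V^{-1/2}+P^{-1/2}),\qquad\sum_i|z_{x_i}(\mathbf v_1)|^{-1/2}\ll WV^{-1/2}.\tag{3.3}$$

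*Proof.* As $P\mu N^3\le1$, partial summation removes $w$ and replaces $F$ by its quadratic Taylor polynomial at $iN$. Weyl differencing then gives
$$|T_i(p)|^2\ll N+\sum_{1\le l\le2N}\min(N,\|2plx_i\|^{-1}).$$
A positive integer $r\le8PN$ has $O(\mathcal L)$ representations $r=2pl$. For $\varrho\ge1$, the number of pairs $(a,r)$ with $1\le r\le8PN$ and $|rx_i-a|\le\varrho/N$ is $O(P\varrho+P\varrho/V(x_i))$, by Lemma 1. Summing over dyadic $\varrho\le N$, we obtain
$$\sum_p|T_i(p)|^2\ll\mathcal L^2PN(1+V(x_i)^{-1}),$$
and (3.2) follows by Cauchy's inequality.

For (3.3) we use the simplest case of a well-known non-divergence argument (cf. [7]). For primitive $\mathbf v=(a,r)$, let $E_{\mathbf v}(s)=\{x\in I:|z_x(\mathbf v)|<s\}$. We claim that
$$|E_{\mathbf v}(s)|\le\frac{4s}\rho|E_{\mathbf v}(\rho)|\qquad(0<s\le\rho\le V).\tag{3.4}$$
We may assume that $s\le\rho/2$ and that $E_{\mathbf v}(s)$ is not empty, which forces $r\ne0$. Then $|E_{\mathbf v}(s)|\le2s/(PN|r|)$. On the other hand, $|z_x(\mathbf v)|$ is $PN|r|$-Lipschitz in $x$ and reaches the value $\rho$ on $I$. So $|E_{\mathbf v}(\rho)|\ge\rho/(2PN|r|)$, which proves (3.4).

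Take $\rho=\min(V,P^{1/2})$. Two independent lattice vectors cannot both be shorter than $P^{1/2}$, so the sets $E_{\mathbf v}(\rho)$ attached to distinct pairs $\pm\mathbf v$ are disjoint. Hence $V(x)<s$ holds on a subset of $I$ of measure $O(|I|\min(1,s/\rho))$. For $|x-x_i|\le y$ we have $|z_x(\mathbf v)|\le2|z_{x_i}(\mathbf v)|$. Thus the first sum in (3.3) is
$$\ll y^{-1}\int_{x\in I,\ V(x)<2}V(x)^{-1/2}dx\ll W\min(\rho^{-1/2},\rho^{-1}),$$
as required. The second sum is treated in the same way, using (3.4) with $\mathbf v=\mathbf v_1$ and $\rho=V$. ∎

Lemma 6 gives $\Sigma\ll\mathcal LPN^{1/2}W(1+V^{-1/2})$. This proves (3.1) if $P$ is bounded or if $W\le P^{72k}$. Since $W\ll PN^2$, we may now assume that
$$P\text{ is large},\qquad W>P^{72k},\qquad N>P^{35k}.\tag{3.5}$$

Call $i$ *ordinary* if $[iN-N,iN+N]\subset J'$ and $V(x_i)\ge1$. Only $O(1)$ indices with a non-zero contribution fail the first condition. So, by Lemma 6, the indices that are not ordinary contribute an acceptable amount to (3.1).

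For $g\in SL_2(\mathbb Z)$ with bottom row $(r,d)$, and for $\omega\in[-1,1]^3$, we define
$$\Psi_{p,\omega}(g)=\Big(\frac rp\Big)\sum_{0\le n<p}e\Big(\frac{(\overline{4r}\,d+\omega_1)n^2}p+\omega_2n+\omega_3p\Big),$$
with the value $0$ if $p\mid r$. This depends only on $g$ modulo $p$. We also set
$$Z_\omega(g)=\sum_p\xi_p\Psi_{p,\omega}(g),\qquad\Xi(g)=\max_\omega|Z_\omega(g)|.$$

**Lemma 7.** *For each ordinary $i$ there is a matrix $g_i=\begin{pmatrix}a&b\\r&d\end{pmatrix}\in SL_2(\mathbb Z)$ such that, writing $(a,r)=u\mathbf v_1+c\mathbf v_2$,*
$$r\asymp PN,\qquad0\le d<4r,\qquad x_i-\frac ar\ll y,\qquad|c|\asymp|z_{x_i}(\mathbf v_1)|,\qquad u\ll\frac{PW}V,\tag{3.6}$$
*and*
$$\sum_p\xi_pT_i(p)\ll(N/P)^{1/2}\,\Xi(g_i)+\mathcal LN^{1/2}.\tag{3.7}$$

*Proof.* Let $\mathbf e_1,\mathbf e_2$ be a basis of $z_{x_i}(\mathbb Z^2)$ with $|\mathbf e_1|=V(x_i)$. Thus $1\le|\mathbf e_1|\ll P^{1/2}$. Let $n$ be the power of $3$ such that $|\mathbf e_1|\le n<3|\mathbf e_1|$. The distance from the origin to the line $n\mathbf e_2+\mathbb R\mathbf e_1$ lies between $P$ and $3P$. Among any six consecutive lattice points of this line, one comes from a primitive vector $(a,r)$ with $r$ odd. Such points are therefore $O(P^{1/2})$-dense on the line.

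The segment of length $6P$ of this line nearest to the origin subtends an angle at least $\pi/2$. As $P$ is large, it contains such a point $z$ making an angle at least $1/10$ both with the horizontal axis and with the line $\mathbb Rz_{x_i}(\mathbf v_1)$. After a change of sign, $r>0$.

We now have $|z|\asymp P$, $r\asymp PN$ and $x_i-a/r\ll y$. Moreover,
$$P|c|=|\det(z,z_{x_i}(\mathbf v_1))|\asymp P|z_{x_i}(\mathbf v_1)|.$$
Also $|(a,r)|_I\ll P+PNr|I|\ll PW$, so Lemma 1 gives the bound for $u$. We choose $d\in[0,4r)$ with $ad\equiv1\pmod r$ and $4\mid d$. This defines $g_i$ and proves (3.6).

Since $(2a,r)=1$, there is an integer $n_0$ with $\|F'(iN)-2an_0/r\|\le1/r$. For integers $n$, we may then write
$$F(iN+n)\equiv\alpha+\frac{a(n+n_0)^2}r+E(n)\pmod1,$$
where $\alpha$ is constant and $E^{(j)}\ll P^{-1}N^{-j}$ on $[-N,N]$ for $0\le j\le3$. Poisson summation modulo $r$ gives
$$T_i(p)=e(p\alpha)\frac Nr\sum_{\nu\in\mathbb Z}G(pa,\nu;r)\,e\Big(-\frac{\nu n_0}r\Big)\,\Omega\Big(\frac pP,\frac\nu P\Big),$$
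where
$$G(a,\nu;r)=\sum_{m\bmod r}e\Big(\frac{am^2+\nu m}r\Big),\qquad\Omega(s,t)=\int w(v)\,e\Big(sPE(Nv)-\frac{PN}rtv\Big)dv.$$
Three integrations by parts show that, for bounded $s$, the function $\Omega$ and each of its partial derivatives are $O((1+|t|)^{-3})$.

If $p\mid r$, the Gauss sum has modulus at most $(pr)^{1/2}$ and vanishes unless $p\mid\nu$. Hence $T_i(p)\ll N^{1/2}$. There are $O(\mathcal L)$ such primes.

If $p\nmid r$, then $G(pa,\nu;r)=\epsilon_r\big(\frac{pa}r\big)r^{1/2}e(-\overline{4pa}\,\nu^2/r)$, with $\epsilon_r$ of modulus $1$ depending only on $r$. We use the two reciprocity formulas
$$\Big(\frac pr\Big)=\Big(\frac rp\Big)e\Big(\frac{(p-1)(r-1)}8\Big),\qquad-\frac{\overline{4pa}}r\equiv\frac{\overline{4r}\,d+\omega_1}p\pmod1,$$
where $\omega_1=-d/(4r)\in[-1,0]$. The second one holds because $4\mid d$.

Write $\nu=pl+n$ with $0\le n<p$, so that $\omega_1\nu^2/p=\omega_1n^2/p+2\omega_1ln+\omega_1l^2p$. For fixed $l$, the sum over $p\nmid r$ and $n$ is then $Nr^{-1/2}$ times a sum of the form $Z_\omega(g_i)$, up to a factor of modulus $1$, with the additional weight $\Omega(p/P,(pl+n)/P)$.

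To remove this weight, multiply $\Omega(s,ls+t)$ by a fixed smooth cutoff equal to $1$ on $[1,2]\times[0,2]$. The product and its derivatives $\partial_s,\partial_t,\partial_s\partial_t$ are $O((1+|l|)^{-2})$. By Cauchy's inequality and Plancherel's formula, its Fourier transform has $L^1$ norm $O((1+|l|)^{-2})$. Fourier inversion only modifies $\omega_2$ and $\omega_3$, which may be reduced modulo $1$. Summing over $l$, we get (3.7). ∎

By Lemma 7, the bound (3.1), and with it Theorem 2, follows from the next lemma.

**Lemma 8.** *Under the conditions (3.5), we have*
$$\sum_{i\ \mathrm{ordinary}}\Xi(g_i)\ll W\big(P^{1+\frac4k}+\mathcal LP+P^{3/2}V^{-1/2}\big).$$

### 3.3. Proof of Lemma 8

**a)** We first place the matrices $g_i$ in a larger family. Let $g_*$ be the matrix with columns $\mathbf v_1,\mathbf v_2$. The matrix $g_*^{-1}g_i$ has first column $(u,c)$. Its bottom row $(c,c')$ satisfies
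$$rc'-dc=r_1.\tag{3.8}$$
By (3.6), we have $0<|c|\ll V$ and $|r_1|\le N|z_{x_i}(\mathbf v_1)|\ll N|c|$. Hence $c'\ll|c|$. We treat the indices with $c>0$; for the others, replace $g_*$ by $-g_*$.

With $U=\begin{pmatrix}1&1\\0&1\end{pmatrix}$, we can write
$$g_i=g_*U^j\gamma\,U^{j'},\qquad\gamma\in\Gamma_c,\quad1\le c\ll V,\quad|j|\le R/c,\quad j'\ll1,\tag{3.9}$$
for some $R\asymp PW/V$. Note that $R\gg(PW)^{1/2}\ge P^{36k}$ and $R\gg V$. Since $x_i-a/r\ll y$, each matrix (3.9) arises from $O(1)$ indices $i$.

We shall use the bounds $|\Psi_{p,\omega}|\le p$ and
$$\frac1p\sum_{t\bmod p}\Big|\sum_{0\le n<p}e\Big(\frac{(t+\omega_1)n^2}p+\omega_2n\Big)\Big|^2\le2p.\tag{3.10}$$
The latter follows by counting the solutions of $n^2\equiv n'^2\pmod p$. In b) and c), the parameter $\omega$ is fixed, and all bounds are uniform in $\omega$.

**b)** Consider the matrices (3.9) with $c>P^{32k}$. When $g$ is uniformly distributed in $SL_2$ modulo $\prod p$, the variables $\Psi_{p,\omega}(g)$ are independent. They have mean zero, since multiplying the bottom row by a quadratic non-residue modulo $p$ changes the sign of $\Psi_{p,\omega}$. By (3.10) and Lemma 5, the mean of $|Z_\omega|^{2k}$ is $O(P^{2k})$.

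Now $|Z_\omega|^{2k}$ is a sum of $O(P^{2k})$ terms. Each has size $O(P^{2k})$ and is defined modulo an integer $Q\ll P^{2k}$. We subtract its mean from each term and apply Lemma 4. For fixed $j,j'$ and $X\ge P^{32k}$, this gives
$$\sum_{c\le2X}\sum_{\gamma\in\Gamma_c}|Z_\omega(g_*U^j\gamma U^{j'})|^{2k}\ll X^2P^{2k}+X^{7/4}P^{10k}\ll X^2P^{2k}.$$
For $X<c\le2X$ there are $O(R/X)$ values of $j$. Summing over dyadic $X\ll V$, we see that the sum of $|Z_\omega|^{2k}$ over the matrices under consideration is $O(RVP^{2k})$. For these matrices, we set $Z^*_\omega=Z_\omega$.

**c)** Suppose now that some $g_i$ has $c\le P^{32k}$, and consider the matrices (3.9) in this range. We have $r_1\ne0$, for otherwise that $g_i$ would have $c=r\gg PN$, contrary to (3.5).

We fix $\gamma$ and $j'$, hence $(c,c')$, and let $j$ vary. When $j$ increases by $1$, the bottom row $(r,d)$ of (3.9) increases by $r_1(c,c')$, and (3.8) remains true.

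Since $|r_1|\le NV$, there are $O(\mathcal L)$ primes $p\mid r_1c$. They contribute $O(\mathcal LP)$ to $Z_\omega$. For any other $p$, the entry $r$ runs over all classes modulo $p$ when $j$ does, and
$$\overline{4r}\,d\equiv\overline{4c}\,c'-r_1\overline{4cr}\pmod p\qquad(p\nmid r).$$
These values are distinct. By (3.10), the mean of $|\Psi_{p,\omega}|^2$ over $j$ modulo $p$ is therefore at most $2p$.

Let $m_p$ be the mean of $\Psi_{p,\omega}$ over $j$ modulo $p$. The sum over $r$ vanishes for $n=0$. For $0<n<p$ it is a quadratic Gauss sum independent of $n$. Thus
$$|m_p|=p^{-1/2}|A_p|,\qquad A_p=\sum_{0<n<p}e\Big(\frac{(\overline{4c}\,c'+\omega_1)n^2}p+\omega_2n\Big).$$
Weyl differencing gives
$$|A_p|^2\ll P+P\sum_{1\le l\le2P}\ \sum_{\substack{|n-2l\omega_1|\le P\\p\mid2cn+lc'}}\frac1{1+|n-2l\omega_1|}.$$

The integer $2cn+lc'$ is $O(P^{32k+1})$. If it is not zero, it is divisible by $O(1)$ of the primes $p$. If it is zero, then $c\mid l$, because $(c,c')=1$, and $n$ is determined by $l$. Consequently,
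$$\sum_{p\nmid r_1c}|A_p|^2\ll P^2\log P+P^3/c.$$
By Cauchy's inequality, $\sum|m_p|\ll\mathcal LP+P^{3/2}c^{-1/2}$. Setting $Z_\omega^*=\sum_{p\nmid r_1c}\xi_p(\Psi_{p,\omega}-m_p)$, we obtain
$$Z_\omega=Z_\omega^*+O(\mathcal LP+P^{3/2}c^{-1/2}).\tag{3.11}$$

When $j$ is uniformly distributed modulo $\prod p$, the terms of $Z^*_\omega$ are independent, and Lemma 5 applies. Each of the $O(P^{2k})$ terms in the expansion of $|Z^*_\omega|^{2k}$ has size $O(P^{2k})$ and period $O(P^{2k})$ in $j$. Since $R/c\gg P^{4k}$, it follows that
$$\sum_{|j|\le R/c}|Z_\omega^*(g_*U^j\gamma U^{j'})|^{2k}\ll\frac RcP^{2k}+P^{6k}\ll\frac RcP^{2k}.$$
The sum over $j'$, $\gamma\in\Gamma_c$ and $c\ll V$ is again $O(RVP^{2k})$.

**d)** As $RV\asymp PW$, parts b) and c) give, for every $\omega$,
$$\sum_i|Z^*_\omega(g_i)|^{2k}\ll WP^{2k+1}.$$
The gradient of $Z_\omega$ with respect to $\omega$ is $O(P^3)$. So there is a grid $\mathcal G$ of $O(P^6)$ points such that $\Xi(g)\le\max_{\omega\in\mathcal G}|Z_\omega(g)|+O(P)$ for all $g$. Hölder's inequality gives
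$$\sum_i\max_{\omega\in\mathcal G}|Z^*_\omega(g_i)|\ll W^{1-\frac1{2k}}\big(WP^{2k+7}\big)^{\frac1{2k}}\le WP^{1+\frac4k}.$$
Finally, by (3.6) and the second bound in (3.3), the error terms in (3.11) add up to $O(W\mathcal LP+WP^{3/2}V^{-1/2})$. This proves Lemma 8 and Theorem 2. ∎

## 4. Proof of Theorem 1

**Step 0: choice of the parameters.** We may assume that $\lambda$ is small. Set
$$K=\lambda^{-1/14},\qquad\eta=14\cdot10^{-7},\qquad M_0=K^{9/2+\eta},\qquad\delta=\frac1{16000}.$$
Extend $f$ to $\mathbb R$ by its quartic Taylor polynomials at $1$ and $M$; this preserves (1.1). Let $J$ be any compact interval of length $M_0$ and let $J'\subset J$ be an interval. We shall prove that
$$S:=\sum_{m\in J'}e(f(m))\ll K^{7/2}=\lambda^{-1/4}.\tag{4.1}$$
This gives $S_M\ll(1+M/M_0)K^{7/2}$, which is (1.3).

On pairs $(a,q)$ we consider the norm
$$|(a,q)|_J=\max_{x\in J}|qf'''(x)-a|.$$
It is at least $|q|M_0\lambda/2$, and its unit ball has area $\asymp1/(M_0\lambda)$. Let $D$ be its minimum on non-zero integer vectors. Since $D<1$, the minimum is attained at a coprime pair $(a,q)$ with $q\ge1$. Steps 1 and 2 treat the case $D\le K^{-6-\delta}$, and Steps 3 to 5 treat the opposite case.

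**Step 1: a close approximation with small denominator.** Suppose that $D\le K^{-6-\delta}$. Then $q\ll K^{7/2}$. Put $f_1(x)=f(x)-ax^3/(6q)$, so that $|f_1'''|\le D/q$ on $J$.

The integers with $|f_1'''|\le\lambda^{3/4}$ contribute $O(\lambda^{-1/4})$ to $S$. We divide the rest of $J'$ into $O(\log K)$ intervals on which
$$\mu<|f_1'''|\le2\mu,\qquad\mu=2^n\lambda^{3/4}\le D/q,\quad n\ge0.$$
There are at most two intervals for each $\mu$, and their length is at most $L=\min(M_0,\mu/\lambda)$. Let $S(\mu)$ be the sum over one of them.

Assume first that $q\le K^{\delta/4}$. We split $S(\mu)$ into progressions modulo $6q$, on which $e(am^3/(6q))$ is constant. Lemma 2 gives
$$S(\mu)\ll M_0(q^3\mu)^{1/6}+\mu^{-1/3}\ll K^{7/2+\eta-\delta/12}+\mu^{-1/3}.$$
As $\eta<\delta/12$, summing over $\mu$ proves (4.1).

**Step 2: a close approximation with large denominator.** We keep the notation of Step 1 and assume that $q>K^{\delta/4}$. When $m$ and $m+h$ lie in the interval of summation of $S(\mu)$, we have
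$$f(m+h)-f(m)=\frac{ahm^2}{2q}+\phi_h(m),\qquad|\phi_h''|\asymp h\mu.$$
The reduced denominator of $ah/(2q)$ lies between $q/(q,h)$ and $2q$. Also $\sum_{h\le H}((q,h)/h)^{1/2}\ll\tau(q)H^{1/2}$. For $1\le H\le L$, the $A$-process and Lemma 3 therefore give
$$|S(\mu)|^2\ll_\varepsilon K^\varepsilon\Big(\frac{L^2}H+L^2(q\mu H)^{1/2}+L(q\mu H)^{-1/2}+Lq^{1/2}\Big).$$
We choose $H=\min\big(L,\max((q\mu)^{-1/3},(q\mu L)^{-1})\big)$. Using $L\le\mu/\lambda$, we obtain
$$\begin{aligned}|S(\mu)|^2&\ll_\varepsilon K^\varepsilon\big(L^2(q\mu)^{1/3}+L^{3/2}+(q\lambda)^{-1/2}+Lq^{1/2}\big)\\&\ll_\varepsilon K^\varepsilon\big(K^{7+2\eta-\delta/3}+K^{27/4+2\eta}+K^{7-\delta/8}\big).\end{aligned}$$
All three exponents are smaller than $7$, so (4.1) follows.

**Step 3: $A$-process with prime steps.** From now on $D>K^{-6-\delta}$. We set
$$H=[K^{2+2\eta}],\qquad P=K^{4\delta}=K^{1/4000}.$$
For each prime $p\in(P,2P]$, we apply the $A$-process with the shifts $2p,4p,\dots,2pH$. Since $PH\ll M_0$, this gives
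$$|S|^2\ll\frac{M_0^2}H+\frac{M_0}H\sum_{h\le H}\Big|\sum_{m:\ m\pm ph\in J'}e\big(f(m+ph)-f(m-ph)\big)\Big|.$$
For a fixed $x_0\in J$, Taylor's formula gives
$$f(m+ph)-f(m-ph)=2phf'(m)+\tfrac13(ph)^3f'''(x_0)+O\big((PH)^3M_0\lambda\big).$$
Dropping the error term and extending the summation to $m\in J'$ changes the inner sum by
$$O\big(PH+(PH)^3M_0^2\lambda\big)=O(M_0/H).$$
We average over $p$. Since $M_0^2/H\asymp K^7$, it remains to show that
$$\mathcal T:=\frac{\log P}P\sum_{h\le H}\sum_p\Big|\sum_{m\in J'}e(2phf'(m))\Big|\ll M_0.\tag{4.2}$$

**Step 4: rational approximations to $hf'''$.** We shall apply Theorem 2 to $F=2hf'$, with $\mu=2h\lambda$. Its hypotheses are satisfied, and the number $\Delta$ becomes
$$\Delta_h=\min_{a\in\mathbb Z,\ r\ge1}|(a,rh)|_J\le1.$$
If $\Delta_h\le\varrho\le1$, then $h$ divides the second coordinate of an integer vector of norm at most $\varrho$. This coordinate is positive and $O(K^{10})$. By Lemma 1 and the divisor bound, the number of such $h\le H$ is
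$$\ll_\varepsilon\min\Big(H,\ K^\varepsilon\Big(\frac\varrho D+\frac{\varrho^2}{M_0\lambda}\Big)\Big).$$
We sum over dyadic $\varrho$ and use $D>K^{-6}P^{-1/4}$. This gives
$$\sum_{h\le H}\Delta_h^{-1/2}\ll_\varepsilon K^\varepsilon\big(H^{1/2}D^{-1/2}+H^{3/4}(M_0\lambda)^{-1/4}\big)\ll_\varepsilon K^{4+\eta+\varepsilon}P^{1/8}.\tag{4.3}$$

**Step 5: conclusion.** We apply Theorem 2 with $k=24$. Using (4.3) and $M_0(PH\lambda)^{1/3}\ge1$, we get
$$\begin{aligned}\mathcal T&\ll_\varepsilon K^\varepsilon\Big(P^{-1/3}HM_0(PH\lambda)^{1/6}+P^{-3/8}M_0(PH\lambda)^{1/3}K^{4+\eta}+P^{1752}H^{5/6}\lambda^{-1/6}\Big)\\&\ll_\varepsilon M_0K^{3\eta+\varepsilon}\big(P^{-1/6}+P^{-1/24}+P^{1752}K^{-1/2}\big).\end{aligned}$$
Here $P^{1752}=K^{0.438}$ and $P^{1/24}=K^{1/96000}$, while $3\eta=4.2\cdot10^{-6}<1/96000$. So (4.2) holds when $\varepsilon$ is small enough. This proves (4.1) in all cases, and Theorem 1 follows. ∎
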